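\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\var}{\varepsilon}
\newcommand{\po}{\operatorname{Psh}(\omega)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Uniqueness in two variational problems of K\"ahler geometry}
\author{Claude}
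\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 32U05, 53D20, 52A40, 41A52}

\begin{abstract}
Lempert studied the extrema of Monge--Amp\`ere energy among K\"ahler potentials that come from a group action and lie below or above a barrier. He proved uniqueness under a condition on the moment map. We show that this condition never holds for simple groups not of type $A$, and we treat uniqueness without it. We give a necessary and sufficient criterion for an individual barrier. For every action, extremals are unique for an open dense set of $C^0$ or $C^1$ barriers. In $C^r$, $r\ge2$, generic uniqueness can fail, and we determine for which actions it does. We also extend Lempert's theorem on minimizers to singular barriers.
\end{abstract}
\maketitle

\section{Introduction} %1

John showed in \cite{J48} how to recognize an ellipsoid of extremal volume from the points where it touches a convex body. In \cite{L24} Lempert carried this circle of ideas over to K\"ahler manifolds. Existence of extremals and John's characterization survive the passage, but uniqueness was obtained only under a hypothesis on a moment map. This paper is about what happens with and without that hypothesis.

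Let $(M,\omega)$ be a connected compact K\"ahler manifold of dimension $n$. Write $\omega_u=\omega+i\ddb u$ and $\cH=\{u\in C^\infty(M):\omega_u>0\}$, and let $E:\cH\to\bR$ be Monge--Amp\`ere energy. A connected compact Lie group $G$ of dimension $d\ge1$ acts on $M$ by holomorphic isometries, with a moment map $\mu:M\to\fg^*$ normalized by $\int_M\mu\,\omega^n=0$. Without loss of generality the vector field $X_M$ induced by a nonzero $X\in\fg$ is not identically zero. The action extends to $G^\bC$, and $u\in\cH$ is called admissible if $\omega_u=g^*\omega$ for some $g\in G^\bC$. Lempert's problems are
\begin{align}
&\max\{E(v): v\text{ is admissible},\ v\le v_0\},\\ %1.1
&\min\{E(v): v\text{ is admissible},\ v\ge v_0\}. %1.2
\end{align}
The barrier $v_0$ will be a lower semicontinuous function $M\to(-\infty,\infty]$ in (1.1), and an upper semicontinuous function $M\to[-\infty,\infty)$ in (1.2); it should be finite somewhere. Since $v$ is continuous, semicontinuity is no restriction.

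If $\omega_u=g^*\omega$ and $C_u=\{x:u(x)=v_0(x)\}$ is the contact set, John's condition reads
\begin{equation} %1.3
0\in\conv\mu(gC_u).
\end{equation}
Let $N_X$ be the set where both $\langle\mu,X\rangle$ and its differential vanish. Lempert's hypothesis is
\begin{equation} %1.4
0\notin\conv\mu(N_X)\quad\text{for all }X\in\fg\setminus\{0\}.
\end{equation}
Theorems 1.2 and 1.3 of \cite{L24} concern continuous $v_0$. They say that both extrema are attained, and that (1.3) characterizes the extremals, in (1.2) provided $v_0\in\po$. Under (1.4) the maximizer is unique, and so is the minimizer if $v_0\in C^2(M)$ and $\omega_{v_0}>0$.

Our first theorem removes the regularity assumptions. Call a nonconstant holomorphic map $f$ of a disc into $M$ a flat disc of $v_0\in\po$ if $(p+v_0)\circ f$ is harmonic for local potentials $p$ of $\omega$. For instance, there are no flat discs if $\omega_{v_0}\ge\var\omega$ as currents, with some $\var>0$.

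\begin{thm} %1.1
Let $v_0\in\po$, possibly unbounded. If its Lelong numbers vanish, the minimum in (1.2) is attained. In any case, an admissible $u\ge v_0$ is a minimizer if and only if (1.3) holds. If (1.4) holds and $v_0$ has no flat disc, there is at most one minimizer.
\end{thm}

Next, (1.4) is exactly what uniqueness for all barriers requires, and it can be tested on a finite set. Let $T\subset G$ be a maximal torus, $\ell$ its dimension, and $M^T$ its fixed point set.

\begin{thm} %1.2
The following are equivalent:
\begin{itemize}
\item[(i)] condition (1.4);
\item[(ii)] $0$ is not in the convex hull of $\ell$ or fewer points of the finite set $\mu(M^T)$;
\item[(iii)] problem (1.1) has at most one solution for every barrier;
\item[(iv)] problem (1.1) has a unique solution for every $v_0\in\cH$;
\item[(v)] problem (1.2) has a unique solution for every $v_0\in\cH$.
\end{itemize}
If $G$ is simple and not locally isomorphic to some $\mathrm{SU}(N)$, they fail for every $M$.
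\end{thm}

The equivalence of (i) and (v) is in \cite[Propositions 5.1, 5.3]{L24}. The last statement shows how restrictive (1.4) is. The remaining theorems, which are our main results, do not assume it.

\begin{thm} %1.3
Let $u$, with $\omega_u=g^*\omega$, solve (1.1) for an arbitrary barrier, or (1.2) for a barrier $v_0\in\po$ such that $\omega_{v_0}\ge\var\omega$ for some $\var>0$. Then $u$ is the only solution if and only if no nonzero function $h=\langle\mu\circ g,X\rangle$, $X\in\fg$, satisfies
\begin{equation} %1.5
h+|dh|^2\le|v_0-u|\quad\text{on }M.
\end{equation}
\end{thm}

In the next two theorems the barriers need not be $\omega$-plurisubharmonic, even in (1.2).

\begin{thm} %1.4
For either problem there is an open set $\cO\subset C(M)$ of barriers on which the solution is unique and depends on the barrier in a locally Lipschitz way. Every $v_0\in C^\infty(M)$ is a limit of smooth elements of $\cO$, in $C^{1,\alpha}$ for all $\alpha<1$; if $v_0\in\cH$, these can be chosen in $\cH$. Thus uniqueness holds on an open dense subset of $C(M)$, of $C^1(M)$, and of $C(M)\cap\po$.
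\end{thm}

With two derivatives the answer depends on the action.

\begin{defn} %1.5
A configuration $z=(z_1,\dots,z_k)\in M^k$ is balanced if the $\mu(z_j)$ are affinely independent and $\sum c_j\mu(z_j)=0$ with weights $c_j>0$, $\sum c_j=1$. It is degenerate if, in addition, there is an $X\neq0$ such that all $z_j\in N_X$. The set of $G^\bC$-translates of degenerate configurations is denoted $D_k\subset M^k$.
\end{defn}

By Carath\'eodory's theorem, (1.3) means that $gC_u$ contains a balanced configuration, and (1.4) means that all $D_k$ are empty. Only $k\le d+1$ can occur.

\begin{thm} %1.6
Consider either problem, and let $r\in\{2,3,\dots,\infty\}$.

(a) If all $D_k$ have empty interior, the barriers with a unique solution form a dense $G_\delta$ subset of $C^r(M)$.

(b) If some $D_k$ has an interior point, there is a $v_0\in\cH$ such that every barrier in a $C^2$ neighborhood of $v_0$ has infinitely many solutions.
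\end{thm}

Alternative (b) occurs for the K\"ahler--Einstein metrics of $\bP_1\times\bP_1$, of higher dimensional quadrics, and of many Grassmannians. So the range $\alpha<1$ in Theorem 1.4 cannot be extended to $C^2$. One case is not completely decided here. For an individual barrier in (1.2) that is $\omega$-plurisubharmonic, but not strictly so, we have only a sufficient condition for uniqueness. Section 8 shows that (1.5) is not the right test for such barriers.

These results have models in Chebyshev approximation. There Haar \cite{H18} characterized uniqueness for all data, Garkavi \cite{G64} studied generic uniqueness, and Newman and Shapiro \cite{NS63} introduced the strong uniqueness that we imitate in section 6. Generic contact sets of John ellipsoids were studied by Gruber \cite{G88}. The convexity behind our proofs is that of Kempf and Ness \cite{KN79}; for balanced measures on K\"ahler manifolds see Biliotti and Ghigi \cite{BG17}. As we recall it, a hypothesis that excludes holomorphic discs also appears in Lempert's preprint \cite{Le}, which we could not consult. For $M=\bP_n$ the last statement of Theorem 1.1 may overlap with it.

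Contents. Section 2 collects what we need about admissible potentials. Sections 3 and 4 deal with existence and characterization for singular barriers, and section 5 completes the proofs of Theorems 1.1--1.3. Theorem 1.4 is proved in section 6, and Theorem 1.6 in section 7. Examples are in section 8.

\section{Background} %2

{\bf Admissible potentials.} We identify $\fg^*$ with $\fg$ by an invariant inner product. On $M$ we use the metric $(\xi,\eta)=\omega(\xi,J\eta)$. Put $h_X=-2\langle\mu,X\rangle$. With the conventions of \cite{L24}, $dh_X=2\iota(X_M)\omega$ and $(iX)_M=JX_M$, so that
\begin{equation} %2.1
dh_X(JY_M)=2(X_M,Y_M),\qquad |dh_X|=2|X_M|.
\end{equation}

We quote the following from \cite[Theorem 2.9, Proposition 3.2, Lemma 9.4]{L24}. The map $G\times\fg\ni(\gamma,X)\mapsto\gamma\exp iX\in G^\bC$ is a diffeomorphism. There is a smooth $V:G^\bC\to\cH$ such that $\omega_{V(g)}=g^*\omega$, and the admissible potentials are the functions $V(g)+b$, $b\in\bR$, with $E(V(g)+b)=b$. Further, $V$ vanishes on $G$, and
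\begin{gather}
V(\gamma g)=V(g)+V(\gamma)\circ g,\qquad \gamma,g\in G^\bC,\\ %2.2
\varphi_X(t):=V(\exp itX)=\int_0^th_X\circ\exp(i\tau X)\,d\tau,\qquad X\in\fg. %2.3
\end{gather}
In particular, every admissible potential is of the form $\varphi_X(1)+b$. The path $\varphi_X$ is a geodesic in $\cH$.

\begin{lem} %2.1
Given $R$, there is an $A\ge1$ such that for $|X|\le R$ and $|t|\le1$
\[
A^{-1}t^2|dh_X|^2\le\varphi_X(t)-th_X\le At^2|dh_X|^2 .
\]
\end{lem}
\begin{proof}
Let $g_t=\exp itX$. By (2.1) and (2.3), $\ddot\varphi_X(t)(x)=2|X_M(g_tx)|^2$. Since $X_M(g_tx)=g_{t*}X_M(x)$, this is uniformly comparable to $|dh_X(x)|^2$. Now apply Taylor's formula.
\end{proof}

If $X\ne0$, then $h_X\not\equiv0$ has mean zero, hence $\varphi_X(1)\not\equiv0$. By (2.2), therefore, an admissible $u=V(g)+b$ determines $g$ up to left multiplication by $G$. By the equivariance of $\mu$, none of our statements depends on the choice of $g$.

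\begin{lem} %2.2
Let $X\neq0$. Then $h_X$ takes both signs in every neighborhood of each of its zeros, and $\varphi_X(1)$ takes both signs in every neighborhood of each point of $N_X$.
\end{lem}
\begin{proof}
By \cite[Lemmas 2.1, 2.2]{A82}, $h_X$ is a Morse--Bott function with connected level sets. Suppose $h_X\ge0$ near one of its zeros. The critical manifold through that point consists of local minima and is open in $h_X^{-1}(0)$, so it is all of $h_X^{-1}(0)$. Then $\{h_X<0\}$ is open and closed, hence empty, which is impossible as $h_X$ has mean zero. The same applies to $-h_X$. The second statement follows, because convexity in $t$ gives
\begin{equation} %2.4
h_X\le\varphi_X(1)\le h_X\circ\exp iX,
\end{equation}
and $\exp iX$ fixes the points of $N_X$.
\end{proof}

{\bf Normalization.} Fix an admissible $u=V(g)+b$. By (2.2), the map
\begin{equation} %2.5
v\mapsto(v-u)\circ g^{-1}
\end{equation}
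sends $V(\gamma g)+b'$ to $V(\gamma)+b'-b$. So it permutes admissible potentials and shifts their energy by a constant. It also preserves inequalities, moves contact sets by $g$, and replaces $\omega_v$ by $(g^{-1})^*\omega_v$. Applying it to the barrier too, we can arrange that $u=0$ and $g=e$. We call this normalizing at $u$; compare \cite[Proposition 4.1]{L24}.

To handle both problems at once, let $\sigma=1$ in (1.1) and $\sigma=-1$ in (1.2). An admissible $v$ competes if $\sigma v\le\sigma v_0$, and the extremals are the competitors that maximize $\sigma E$. The function
\[
F(g)=\max_M\sigma\big(V(g)-v_0\big),\qquad g\in G^\bC,
\]
is finite, continuous and left $G$-invariant, and $V(g)+b$ competes if and only if $\sigma b\le-F(g)$. Hence the extremals are the potentials $V(g)-\sigma F(g)$ for which $g$ minimizes $F$.

\section{Existence of extremals} %3

The first lemma is essentially \cite[Propositions 3.1, 3.3]{L24}.

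\begin{lem} %3.1
Bounded barriers have extremals. If bounded barriers $v_\nu$ converge uniformly to $v_0$, and $\varphi_{X_\nu}(1)+b_\nu$ is extremal for $v_\nu$, then a subsequence of $(X_\nu,b_\nu)$ converges to some $(X,b)$, and $\varphi_X(1)+b$ is extremal for $v_0$.
\end{lem}
\begin{proof}
By (2.4), $F(\exp iX)\ge\max\sigma h_X-\sup|v_0|\ge\kappa|X|-\sup|v_0|$ with some $\kappa>0$. Moreover, changing $v_0$ by at most $\delta$ changes $F$ by at most $\delta$. Both claims follow.
\end{proof}

In the rest of this section $\sigma=-1$ and $v_0\in\po$. Given $X\in\fg$ and $x\in M$, let $o_x(s)=\exp(-isX)x$ for $s\in\bC$. As $V(\exp isX)=\varphi_X(\re s)$, by (2.2) we can define
\begin{equation} %3.1
f_x(s)=\big(v_0-\varphi_X(\re s)\big)\big(o_x(s)\big)=v_0\big(o_x(s)\big)+\varphi_X(-\re s)(x).
\end{equation}
The idea of letting the point move with the group element comes from \cite[(9.7)]{L24}.

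\begin{lem} %3.2
For a local potential $p$ of $\omega$, $f_x$ is the sum of $(p+v_0)\circ o_x$ and a harmonic function. In particular $f_x$ is subharmonic or $\equiv-\infty$. The function $t\mapsto F(\exp itX)$ is convex.
\end{lem}
\begin{proof}
Both $\varphi_X(-\re s)(x)$ and $p\circ o_x$ have Laplacian $2|X_M(o_x(s))|^2$, which gives the first claim. Therefore the continuous function $\sup_xf_x(s)=F(\exp(i\re s\,X))$ is subharmonic. Since it depends only on $\re s$, it is convex.
\end{proof}

\begin{prop} %3.3
The minimum in (1.2) is attained if $\sup_{t\ge0}F(\exp itX)=\infty$ for all $X\ne0$. This is the case if the Lelong numbers of $v_0$ vanish.
\end{prop}
\begin{proof}
For a unit vector $X$ choose $t>0$ with $F(\exp itX)>F(e)+1$. The same holds for $X'$ near $X$, and by convexity $F(\exp it'X')\ge F(e)+t'/t$ when $t'\ge t$. The unit sphere being compact, $F$ tends to $\infty$ at infinity, and so has a minimum.

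Suppose instead that $v_0\le\varphi_X(t)+C$ for all $t\ge0$, with some $X\neq0$. Let $y$ be a minimum point of $h_X$. There are $\var,\delta>0$ such that $h_X\le-\delta$ within distance $\var$ of $y$. Since $X_M(y)=0$, there is a $K>0$ such that $\dist(\exp(itX)x,y)\le e^{Kt}\dist(x,y)$ for $t\ge0$. For $x\neq y$ near $y$, choose $t$ so that the right hand side is $\var$. Then (2.3) gives
\[
v_0(x)\le C-\delta t=C+(\delta/K)\log\big(\dist(x,y)/\var\big),
\]
so $v_0$ has a positive Lelong number at $y$.
\end{proof}

Some assumption is needed. For $\mathrm{SU}(2)$ acting on $\bP_1$ and $v_0=\log(|x_0|^2/|x|^2)$, the infimum in (1.2) is $-\infty$.

\section{Characterization of the extremals} %4

For continuous barriers the next result is \cite[Propositions 4.2, 4.3]{L24}, and we follow the proof given there.

\begin{prop} %4.1
For any barrier, an extremal satisfies (1.3). Conversely, a competitor that satisfies (1.3) is extremal in problem (1.1), and also in problem (1.2) if $v_0\in\po$.
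\end{prop}
\begin{proof}
Normalize at the competitor in question. Then $w=\sigma v_0\ge0$ is lower semicontinuous and $C_0=\{w=0\}$ is compact. If (1.3) fails, there is an $X$ such that $\sigma h_X<-1$ on an open $U\supset C_0$. Off $U$, $w$ has a positive lower bound. By Lemma 2.1, $\varphi_X(t)+\sigma t/2$ competes for small $t>0$. Hence $0$ is not extremal.

Conversely, let $z$ be a balanced configuration in $C_0$, and let $\varphi_X(1)+b$ compete. Then $\varphi_X(t)+tb$ competes for $0\le t\le1$. This follows from the convexity of $\varphi_X(t)$ in $t$ if $\sigma=1$, and from Lemma 3.2 if $\sigma=-1$. Differentiating at $t=0$ we obtain
\begin{equation} %4.1
\sigma\big(h_X(z_j)+b\big)\le0\quad\text{for all }j.
\end{equation}
Averaging with the weights $c_j$ gives $\sigma b\le0$, so $0$ is extremal.
\end{proof}

\section{Uniqueness of extremals} %5

\begin{lem} %5.1
If $z$ is balanced and $\varphi_X(1)(z_j)\le0$ for all $j$, then all $z_j\in N_X$.
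\end{lem}
\begin{proof}
By Lemma 2.1, $h_X+A^{-1}|dh_X|^2\le0$ at each $z_j$. Since $\sum c_jh_X(z_j)=0$, first $dh_X$ and then $h_X$ must vanish at each $z_j$.
\end{proof}

\begin{prop} %5.2
Consider (1.1) with any barrier, or (1.2) with a barrier $v_0\in\po$ that has no flat disc. If $0$ and $\varphi_X(1)$ are both extremal, then every balanced configuration in $C_0$ lies in $N_X$.
\end{prop}
\begin{proof}
For (1.1) this is Lemma 5.1. In (1.2) let $y$ be a point of the configuration. By (4.1) with $b=0$, and averaging, $h_X(y)=0$. Consider the subharmonic function $f=f_y$ of (3.1). We have $f(0)=0$. Also $f\le0$ where $0\le\re s\le1$, because $\varphi_X(t)$ competes for $0\le t\le1$. Finally, $v_0\le0$ implies
\[
f(s)\le\varphi_X(-\re s)(y)=O(|s|^2)\qquad(s\to0).
\]

Suppose $f\not\equiv0$ on the strip $0<\re s<1$. Then $f<0$ there, so $f\le-\var$ on some compact subarc of $\{|s|=1/2,\ \re s>0\}$. Comparison with the harmonic measure of this arc in the half disc gives $f(s)\le-\kappa\re s$, with $\kappa>0$, for small $s$ in the strip. Hence the mean of $f$ over a small circle $|s|=\delta$ is at most $-\kappa\delta/\pi+O(\delta^2)<f(0)$, a contradiction.

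Thus $f\equiv0$ on the strip. By Lemma 3.2, $o_y$ provides a flat disc unless it is constant. So $X_M(y)=0$, and $y\in N_X$.
\end{proof}

Lempert's proof of uniqueness also rests on Hopf's lemma. Above, the mean value inequality at $0$ takes the place of differentiability of $v_0$.

An extremal, once normalized, has a balanced configuration in its contact set. Under (1.4) this cannot lie in $N_X$ unless $X=0$. Therefore Propositions 3.3, 4.1 and 5.2 prove Theorem 1.1, as well as the implications from (i) to (iii), (iv), (v) in Theorem 1.2.

\begin{proof}[Proof of Theorem 1.3]
If $h+\kappa|dh|^2\le w$ with $w\ge0$, and $\kappa,\kappa'>0$, then $\theta h+\kappa'|d(\theta h)|^2\le w$ for $\theta=\min(1,\kappa/\kappa')$. Hence the solvability of (1.5) is not affected by a constant in front of $|dh|^2$, nor by the choice of metric. So we can normalize at $u$. Put $w=\sigma v_0=|v_0|$.

Suppose $h\not\equiv0$ satisfies (1.5), and write $h=\sigma h_X$. For $0<t\le1/A$, Lemma 2.1 gives
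\[
\sigma\varphi_X(t)\le t\big(h+|dh|^2\big)\le tw\le w.
\]
Thus $\varphi_X(t)$ is a second extremal.

Conversely, let $\varphi_X(1)$ be extremal, $X\ne0$, and $h=h_X$. In (1.1), $h+A^{-1}|dh|^2\le\varphi_X(1)\le w$, and we are done. In (1.2), $\omega_{v_0}\ge\var\omega$ and Lemma 3.2 provide a $\delta>0$, independent of $x$, such that
\[
f_x(s)+\delta|dh(x)|^2\,t(1-t),\qquad t=\re s,
\]
is subharmonic or $\equiv-\infty$ on the strip $0<t<1$. This function is bounded above, and $\le0$ on the boundary. Hence it is $\le0$ throughout. Take $s=t\le1/2$ and $x=\exp(itX)y$. Since $|dh(x)|$ is comparable to $|dh(y)|$, we obtain $v_0-\varphi_X(t)\le-\delta't|dh|^2$ on $M$, with $\delta'>0$ independent of $t$. By Lemma 2.1,
\[
-th+(\delta't-At^2)|dh|^2\le w .
\]
So $-th$ satisfies (1.5) for small $t>0$.
\end{proof}

The following is the mechanism of \cite[Proposition 5.3]{L24}.

\begin{lem} %5.3
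Let $z$ be degenerate. Suppose $v_0\in C^2(M)$ satisfies $\omega_{v_0}>0$, vanishes at each $z_j$, and $\sigma v_0\ge\kappa\dist(\cdot,\{z_1,\dots,z_k\})^2$ with $\kappa>0$. Then there are infinitely many extremals.
\end{lem}
\begin{proof}
By Proposition 4.1, $0$ is extremal. Choose $X\ne0$ with all $z_j\in N_X$. Both $|h_X|$ and $|dh_X|^2$ are bounded by a multiple of $\sigma v_0$. By Lemma 2.1, $\varphi_X(t)$ competes for all small $t$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
If (i) fails, there is a degenerate configuration $z$. Choose a smooth $\rho\ge0$ that vanishes exactly at the $z_j$, with positive definite Hessians. For small $\eta>0$, Lemma 5.3 applies to $\sigma\eta\rho\in\cH$. So (iii), (iv) and (v) fail.

It remains to discuss (ii). By equivariance, $\Lambda=\mu(M^T)$ lies in the Lie algebra $\ft$ of $T$ and is invariant under the Weyl group $W$. It is finite because $\mu$ is locally constant on $M^T$. We use the convexity theorem \cite{A82,GS82}: the moment image of a connected compact Hamiltonian $T$-manifold is the convex hull of the image of its fixed points. In particular $\Lambda\ne\emptyset$.

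If $0$ is in the convex hull of at most $\ell$ points of $\Lambda$, these are linearly dependent, hence orthogonal to some nonzero $X\in\ft$. The corresponding fixed points are in $N_X$, and (i) fails. Conversely, suppose (1.4) fails for $X$. After conjugation $X\in\ft$. The components of $N_X$ are components of the zero set of $X_M$, so they are $T$-invariant compact complex submanifolds. By the convexity theorem, the projection of $\mu(N_X)$ to $\ft$ lies in $\conv(\Lambda\cap X^\perp)$. This hull therefore contains $0$. As $\dim(\ft\cap X^\perp)=\ell-1$, Carath\'eodory's theorem shows that (ii) fails.

Finally, let $G$ be simple and not of type $A$. It suffices to find a subgroup of $W$, of order at most $\ell$, that fixes no nonzero vector: its orbits in $\Lambda$ then have barycenter $0$. Except in types $D_\ell$ ($\ell\ge5$ odd) and $E_6$, we can take $\{\pm1\}$. In $D_\ell$ take the group of order $4$ generated by changing the signs of the first $\ell-1$, respectively the last two, coordinates. In $E_6$ take the group of order $3$ generated by the fourth power of a Coxeter element. It fixes no nonzero vector, since the Coxeter number is $12$ and none of the exponents $1,4,5,7,8,11$ is divisible by $3$.
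\end{proof}

\section{Stable uniqueness} %6

In this section we prove Theorem 1.4. Problem (1.2) is not convex for general barriers, so we first need a way to eliminate distant minimizers.

\begin{lem} %6.1
Let $0$ be extremal for $v_0=\sigma w\in C(M)$. Let $w_1$ be continuous, $0\le w_1\le w$, and $w_1<w$ wherever $w>0$. Then $0$ is extremal for $\sigma w_1$. If $u=V(g)+b\neq0$ is another extremal for $\sigma w_1$, then $u$ is extremal for $v_0$, and $u=-\varphi_X(1)\circ g$ with $X\ne0$. Moreover, there are points $y_j$ at which $u=w=0$, such that $gy$ is a balanced configuration in $N_X$.
\end{lem}
\begin{proof}
Competitors for $\sigma w_1$ compete for $v_0$, and $0$ is one of them. Hence $0$ is extremal for $\sigma w_1$, $b=0$, and $u$ is extremal for $v_0$. Writing $g^{-1}=\gamma\exp iX$, $\gamma\in G$, we get $u=-\varphi_X(1)\circ g$ from (2.2). By Proposition 4.1 there are points $y_j$ where $u=v_0$, with $gy$ balanced. At these points $w=\sigma u\le w_1$, so $w=u=0$. Now Lemma 5.1 applies to $gy$.
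\end{proof}

Call a compact $K\subset M$ firm if $0\notin\conv\{\mu(x_1),\dots,\mu(x_d)\}$ for all $x_1,\dots,x_d\in K$. A firm set has a firm compact neighborhood.

\begin{lem} %6.2
If $K$ is firm, there are $\kappa,\delta>0$ such that $\max_C\sigma\varphi_X(1)\ge\kappa|X|$ whenever $|X|\le\delta$, $C\subset K$ is compact, and $0\in\conv\mu(C)$.
\end{lem}
\begin{proof}
The tuples $(x_0,\dots,x_d)\in K^{d+1}$ with $0\in\conv\{\mu(x_j)\}$ form a compact set, and $C^{d+1}$ meets it. For such a tuple and $X\ne0$ we have $\max_j\sigma h_X(x_j)>0$. Otherwise $0$ would be in the convex hull of those $\mu(x_j)$ that lie in $X^\perp$, hence of at most $d$ of them. By compactness $\max_j\sigma h_X(x_j)\ge2\kappa|X|$ with a uniform $\kappa>0$. Finally, $\varphi_X(1)=h_X+O(|X|^2)$.
\end{proof}

Let $\cO$ consist of those $v_0\in C(M)$ that have a unique extremal $u=V(g)+b$, and for which $gC_u$ is firm.

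\begin{prop} %6.3
$\cO$ is open. On $\cO$ the extremal is a locally Lipschitz function of the barrier, from $C(M)$ to any $C^j(M)$.
\end{prop}
\begin{proof}
Let $v_0\in\cO$, normalize at its extremal, and let $K$ be a firm neighborhood of $C_0$. Suppose $v'$ is uniformly close to $v_0$. By Lemma 3.1, every extremal for $v'$ can be written $u'=V(g')+b'$ with $(g',b')$ close to $(e,0)$. Its contact set $C'$ then satisfies $g'C'\subset K$.

Let $v'',u'',g'',b''$ be a second such choice, and $\eta=\max|v'-v''|$. Then $|b'-b''|\le\eta$. By (2.2),
\[
u''-u'=\varphi_X(1)\circ g'+b''-b'
\]
with a small $X$. On $C'$ we have $\sigma(u''-u')\le\sigma(v''-v')\le\eta$. Hence Lemma 6.2, applied to $g'C'$, gives $\kappa|X|\le2\eta$. This is the Lipschitz estimate. With $v'=v''$ it also shows that $v'\in\cO$.
\end{proof}

\begin{prop} %6.4
Every $v_0\in C^\infty(M)$ is a limit of smooth elements of $\cO$, in $C^{1,\alpha}$ for all $\alpha<1$. If $v_0\in\cH$, they can be chosen in $\cH$.
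\end{prop}
\begin{proof}
Normalize at an extremal and put $w=\sigma v_0\ge0$. We first flatten $w$ near its zeros. Fix a smooth nonincreasing $\theta:\bR\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ define $\chi$ by $\chi(0)=0$ and $\chi'(t)=\theta(\log t/\log\delta)$. Then $\chi=0$ on $[0,\delta^2]$, and for $t>0$
\[
0<t-\chi(t)\le\delta,\qquad 0\le t\chi''(t)\le C/|\log\delta|.
\]
Let $v_1=\sigma\chi(w)$. Since $w\ge0$ is smooth, $|dw|^2\le Cw$. So as $\delta\to0$, $v_1$ stays bounded in $C^2$ and tends to $v_0$ uniformly, hence in $C^{1,\alpha}$. Further,
\[
\omega_{v_1}=\big(1-\chi'(w)\big)\omega+\chi'(w)\omega_{v_0}+\sigma\chi''(w)\,i\partial w\wedge\bar\partial w,
\]
and the last term tends to $0$ uniformly. Thus $v_0\in\cH$ implies $v_1\in\cH$ for small $\delta$.

The barrier $v_1$ vanishes on $U=\{w<\delta^2\}$, and we claim that $0$ is its only extremal. Indeed, by Lemma 6.1 any other would be $u=-\varphi_X(1)\circ g$ with $X\neq0$, and there would be a $y_1\in U$ with $gy_1\in N_X$. Then $\sigma u\le0$ near $y_1$, against Lemma 2.2.

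Next we select the contact points. The origin is interior to $\conv\mu(U)$. Otherwise $h_X\ge0$ on $U$ for some $X\ne0$. But $U$ contains a balanced configuration, on which $h_X$ would vanish, again contradicting Lemma 2.2. Choose a finite $S\subset U$ with $0$ interior to $\conv\mu(S)$. By Lemma 2.2 the preimage under $\mu$ of a proper subspace of $\fg$ is nowhere dense. Moving the points of $S$ slightly, one after the other, we can therefore arrange that any $d$ or fewer of their images are linearly independent. Then $S$ is firm.

Let $\rho\ge0$ be smooth with zero set $S$, and $v_2=v_1+\sigma\eta\rho$ with a small $\eta>0$. Suppose $\varphi_X(1)+b$ is extremal for $v_2$. By Lemma 3.1 and the claim, $X$ is small. As $0$ competes, $\sigma b\ge0$, and so $\sigma\varphi_X(1)\le-\sigma b\le0$ on $S$. Lemma 6.2 gives $X=0$, and then $b=0$. The contact set of $0$ with $v_2$ is $S$, so $v_2\in\cO$. For small $\eta$, $v_2$ is as close to $v_1$ in $C^2$ as we wish.
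\end{proof}

Continuous $\omega$-plurisubharmonic functions are uniform limits of elements of $\cH$, by \cite{BK07} and Dini's theorem. Hence Propositions 6.3 and 6.4 give Theorem 1.4.

\section{Smooth barriers} %7

Here we prove Theorem 1.6. The plan is to measure the set of $1$-jets that admissible potentials have along degenerate configurations, and then to apply Sard's theorem. We start by stratifying these configurations, much as in \cite{SL91}, except that our weights vary. The group acts diagonally on $M^k$.

\begin{lem} %7.1
The degenerate configurations in $M^k$ are the $G$-translates of the points of countably many submanifolds $\Sigma\subset M^k$. On each $\Sigma$ the weights $c_j$ are smooth. Given $z\in\Sigma$ and $a\in\bR^k$, there are $X\in\fg$ and $\beta\in\bR$ such that $JX_M(z)$ is tangent to $\Sigma$ and
\begin{equation} %7.1
h_X(z_j)+\beta=a_j,\qquad j=1,\dots,k.
\end{equation}
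\end{lem}
\begin{proof}
The isotropy algebras of $G$ on $M^k$ fall into finitely many conjugacy classes. Fix a representative $\fs$, and a component $Y$ of the set of points whose isotropy algebra is exactly $\fs$. This is an open subset of the common zero set of the fields $X_M$, $X\in\fs$, hence a submanifold. The centralizer $\fz$ of $\fs$ splits as $(\fz\cap\fs)\oplus\fz'$, where $\fz'=\fz\cap\fs^\perp$. For $X\in\fz$ the field $JX_M$ is tangent to $Y$.

If $z\in Y$, equivariance gives $\mu(z_j)\in\fz$. Its component $\lambda_j\in\fz\cap\fs$ is independent of $z\in Y$. A balanced $z\in Y$ is degenerate precisely when the $\lambda_j$ fail to span $\fs$. Assume they do fail, and let $\Sigma$ be the set of balanced configurations in $Y$. Put
\[
P=\Big\{c\in(0,\infty)^k:\sum c_j=1,\ \sum c_j\lambda_j=0\Big\},
\]
an open subset of an affine space. The map
\begin{equation} %7.2
Y\times P\ni(z,c)\mapsto\sum c_j\mu(z_j)\in\fz'
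\end{equation}
is a submersion. Indeed, if $0\neq X\in\fz'$, the derivative of $\sum c_jh_X(z_j)$ along $JX_M$ is $2\sum c_j|X_M(z_j)|^2>0$. So the zero set of (7.2) is a manifold. Where the $\mu(z_j)$ are affinely independent, $c$ is a smooth function of them. This open part of the zero set therefore projects diffeomorphically on $\Sigma$, a submanifold.

Now fix $z\in\Sigma$ and $a$. By affine independence, the solutions $(X,\beta)\in\fz\times\bR$ of (7.1) form a nonempty affine space. Choose one that minimizes the nonnegative quadratic form $\sum c_j|X_M(z_j)|^2$. There are Lagrange multipliers $\dot c_j$ such that for all $(X',\beta')\in\fz\times\bR$
\[
2\sum c_j(X_M,X'_M)(z_j)+\sum\dot c_j\big(h_{X'}(z_j)+\beta'\big)=0 .
\]
Taking $X'\in\fz\cap\fs$ shows that $\dot c$ is tangent to $P$. Taking $X'\in\fz'$ shows, by (2.1), that the differential of (7.2) annihilates $(JX_M(z),\dot c)$. Thus $JX_M(z)$ is tangent to $\Sigma$.
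\end{proof}

For each $\Sigma$ let $Q=\Sigma\times G^\bC\times\bR$. With $q=(z,g,b)\in Q$ associate $y=g^{-1}z\in M^k$ and $u_q=V(g)+b$, and define
\[
\pi(q)=y,\qquad\Pi(q)=\big(y_j,u_q(y_j)\big)_{j},\qquad\Pi^1(q)=\big(y_j,u_q(y_j),du_q(y_j)\big)_{j}.
\]
Thus $D_k$ is the union of the sets $\pi(Q)$, and the target $M^k\times\bR^k$ of $\Pi$ has dimension $k(2n+1)$. Normalization (2.5) acts by diffeomorphisms on $Q$ and on the targets of these maps, compatibly with the maps. So in studying their differentials at $q$ we can assume $q=(z,e,0)$.

\begin{lem} %7.2
At any $q\in Q$, $d\Pi$ and $d\Pi^1$ have the same kernel. If $d\pi$ is onto, so is $d\Pi$.
\end{lem}
\begin{proof}
Let $q(\tau)=(z(\tau),g(\tau),b(\tau))$ be a curve through $q(0)=(z,e,0)$ whose velocity is in $\ker d\Pi$. Dots will denote derivatives at $\tau=0$. Write $g(\tau)=\gamma(\tau)\exp iX(\tau)$ with $\gamma(\tau)\in G$, and let $X=\dot X$. Then $\dot u_q=h_X+\dot b$, while by assumption $\dot y=0$ and $h_X(z_j)+\dot b=0$. Averaging gives $\dot b=0$, so $h_X(z_j)=0$.

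The configuration $\exp(iX(\tau))y(\tau)=\gamma(\tau)^{-1}z(\tau)$ is balanced, with smooth weights $c_j(\tau)$. Hence
\[
\sum c_j(\tau)\,h_X\big(\exp(iX(\tau))y_j(\tau)\big)=0 .
\]
Differentiating, we obtain $\sum c_j|X_M(z_j)|^2=0$. Thus $d\dot u_q=dh_X$ vanishes at each $z_j$, and the velocity is in $\ker d\Pi^1$. The opposite inclusion is obvious.

Next, with $a,X,\beta$ as in Lemma 7.1, $d\Pi$ sends $(JX_M(z),iX,\beta)\in T_qQ$ to $(0,a)$. So the range of $d\Pi$ contains $\{0\}\times\bR^k$, which proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem 1.6]
(a) By Lemma 3.1, for each $\var>0$ the barriers whose set of extremals has diameter $<\var$ in $C(M)$ form an open set. So uniqueness holds on a $G_\delta$ set. To prove density it suffices to approximate a given $v_0\in C^\infty(M)$.

Choose a finite dimensional $\cF\subset C^\infty(M)$ whose elements realize arbitrary $1$-jets at any $d+1$ distinct points. For example, embed $M$ in a Euclidean space and restrict the polynomials of degree $\le2d+1$. For each $k$ and $\Sigma$ let
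\[
Z=\{(q,f)\in Q\times\cF:\ v_0+f-u_q\text{ and its differential vanish at }y_1,\dots,y_k\}.
\]
Locally $Z$ is given by an equation $\Theta(q,f)=0$ with values in $\bR^{k(2n+1)}$. The $y_j$ are distinct, so $\partial_f\Theta$ is onto, and $Z$ is a manifold. The projection $Z\to\cF$ is a submersion at $(q,f)$ only if $\partial_q\Theta$ is onto. But $\Theta(\cdot,f)$ factors through $\Pi^1$. By Lemma 7.2 its rank is at most that of $\Pi$. This is less than $k(2n+1)$, for otherwise $\pi(Q)\subset D_k$ would have an interior point. Thus all points of $Z$ are critical, and by Sard's theorem $Z$ projects on a null set in $\cF$.

Choose an arbitrarily small $f$ outside these countably many null sets, and let $v=v_0+f$. At a contact point an extremal and $v$ have the same $1$-jet. Hence no extremal $u=V(g)+b$ for $v$ has a degenerate configuration in $gC_u$. Fix one extremal $u$, normalize at it, and apply Lemma 6.1 with $w_1=(1-\var)w$, $0<\var<1$. It shows that $u$ is the only extremal for $v+\var(u-v)$. These barriers approximate $v_0$ in $C^\infty(M)$.

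(b) If $D_k$ has an interior point, then by Sard's theorem one of the maps $\pi$ is a submersion at some point, which we can take to be $(z,e,0)$. By Lemma 7.2, $\Pi$ has a smooth local right inverse through this point. It provides admissible potentials $u_{y,a}=V(g_{y,a})+b_{y,a}$, depending smoothly on $(y,a)$ near $(z,0)$, such that
\[
u_{z,0}=0,\qquad u_{y,a}(y_j)=a_j,\qquad g_{y,a}\,y\text{ is degenerate}.
\]
For $v\in C^2(M)$ write $v(y)=(v(y_1),\dots,v(y_k))$. In local coordinates around the $z_j$ define
\[
\Phi(v,y)=\big(d(v-u_{y,v(y)})(y_j)\big)_{j}\in\bR^{2nk},
\]
where the subscripts of $u$ are held fixed when $d$ is taken. This is a $C^1$ function of $(v,y)$ wherever it is defined.

Let $\rho\ge0$ be smooth and vanish exactly at the $z_j$, with positive definite Hessians. Let $H$ be the direct sum of these Hessians, and $v_0=\sigma\eta\rho$. Then $\Phi(v_0,z)=0$. As $dv_0(z_j)=0$,
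\[
\partial_y\Phi(v_0,z)=\sigma\eta H-B,
\]
where $B$ is the derivative of $y\mapsto(du_{y,0}(y_j))_j$ at $z$, and does not depend on $\eta$. This matrix is invertible for all but finitely many $\eta$. Fix $\eta>0$ so that it is invertible and $v_0\in\cH$.

By the implicit function theorem, for each $v$ close to $v_0$ in $C^2$ there is a $y$ close to $z$ with $\Phi(v,y)=0$. Put $u=u_{y,v(y)}$. The function $\sigma(v-u)$ is close to $\eta\rho$ in $C^2$, and vanishes together with its differential at each $y_j$. Therefore $\sigma(v-u)\ge\kappa\dist(\cdot,\{y_1,\dots,y_k\})^2$ with some $\kappa>0$. Also $\omega_v>0$. After normalizing at $u$, Lemma 5.3 shows that $v$ has infinitely many extremals.
\end{proof}

\section{Examples} %8

Alternative (a) of Theorem 1.6 holds if some point of $M$ has a discrete stabilizer in $G^\bC$. Indeed, the points with a stabilizer of positive dimension then form a proper analytic subset, and it contains $y_1$ whenever $y\in D_k$.

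All three types of behavior occur for the diagonal action of $\mathrm{SO}(3)$ on $(S^2)^N$, where $\mu(x)=x_1+\dots+x_N$. By \cite[section 5]{L24}, (1.4) holds exactly when $N$ is odd. If $N\ge4$ is even, extremals are still unique for generic smooth barriers, since a M\"obius transformation that fixes three points is the identity. If $N=2$, the point $(x,-x)$ is a degenerate configuration with $k=1$. Its $G^\bC$-orbit is the complement of the diagonal, so alternative (b) holds.

\begin{prop} %8.1
Alternative (b) of Theorem 1.6 holds in the following cases.
\begin{itemize}
\item[(i)] $G$ is semisimple of rank $\ge2$, and $M\subset\fg^*$ is a coadjoint orbit such that $-M=M$. This includes $\bP_1\times\bP_1$ and all quadrics of higher dimension.
\item[(ii)] $G=\mathrm{SU}(kp)$ and $M$ is the Grassmannian of $p$-planes in $\bC^{kp}$, where $k,p\ge2$.
\end{itemize}
\end{prop}
\begin{proof}
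(i) Up to sign, $\mu$ is the inclusion. Take $\lambda\in M\cap\ft$ and a nonzero $X\in\ft$ orthogonal to $\lambda$. The pair $(\lambda,-\lambda)$ is balanced and lies in $N_X$. The stabilizers of $\pm\lambda$ in $G^\bC$ are opposite parabolic subgroups, whose Lie algebras span $\fg^\bC$. So the orbit of the pair is open in $M^2$.

(ii) Here $\mu(L)$ is a constant multiple of the traceless part of the orthogonal projection on $L$. Mutually orthogonal planes $L_1,\dots,L_k$ form a balanced configuration. It lies in $N_X$ for any $X\in\mathfrak{su}(L_1)$. Its orbit consists of all $k$-tuples that span $\bC^{kp}$, an open set.
\end{proof}

Finally, Lempert remarks that minimizers can fail to be unique when $\omega_{v_0}$ is not positive. In fact this happens for every action.

\begin{prop} %8.2
For any $X\neq0$, the barrier $v_0=\min_{|t|\le1}\varphi_X(t)$ is continuous and $\omega$-plurisubharmonic, and all $\varphi_X(t)$, $|t|\le1$, solve (1.2).
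\end{prop}
\begin{proof}
As $\varphi_X$ is a geodesic, $p(x)+\varphi_X(\re s)(x)$ is plurisubharmonic in $(s,x)$ for local potentials $p$ of $\omega$. Kiselman's minimum principle \cite{K78} gives $v_0\in\po$. By convexity in $t$, the contact set $C_0$ contains $\{h_X=0\}$.

We can assume $X\in\ft$. The projection of $\mu(M)$ to $\ft$ is convex and $\mu$ has mean zero, so there is a $y$ with $\mu(y)\perp\ft$. The orbit $Ty$ lies in $\{h_X=0\}$, and the mean of $\mu$ over it is $0$. By Proposition 4.1, $0$ is a minimizer. The other $\varphi_X(t)$ compete and have the same energy.
\end{proof}

Thus flat discs cannot be allowed in Theorem 1.1. Moreover, under (1.4) the averaging in the proof of Lemma 5.1 shows that (1.5) has no nonzero solution for this barrier. So Theorem 1.3 does not extend to all $v_0\in\po$.

\begin{thebibliography}{NS63}
\bibitem[A82]{A82} M. F. Atiyah, Convexity and commuting Hamiltonians, Bull. London Math. Soc. 14 (1982), 1--15.
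\bibitem[BG17]{BG17} L. Biliotti, A. Ghigi, Stability of measures on K\"ahler manifolds, Adv. Math. 307 (2017); arXiv:1512.04031.
\bibitem[BK07]{BK07} Z. B\l ocki, S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.
\bibitem[G64]{G64} A. L. Garkavi, On Chebyshev and almost Chebyshev subspaces, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 799--818.
\bibitem[G88]{G88} P. M. Gruber, Minimal ellipsoids and their duals, Rend. Circ. Mat. Palermo 37 (1988), 35--64.
\bibitem[GS82]{GS82} V. Guillemin, S. Sternberg, Convexity properties of the moment mapping, Invent. Math. 67 (1982), 491--513.
\bibitem[H18]{H18} A. Haar, Die Minkowskische Geometrie und die Ann\"aherung an stetige Funktionen, Math. Ann. 78 (1918), 294--311.
\bibitem[J48]{J48} F. John, Extremum problems with inequalities as subsidiary conditions, Courant Anniversary Volume, Interscience, New York, 1948, 187--204.
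\bibitem[KN79]{KN79} G. Kempf, L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem[K78]{K78} C. O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978), 137--148.
\bibitem[L24]{L24} L. Lempert, Two variational problems in K\"ahler geometry, arXiv:2405.00869.
\bibitem[Le]{Le} L. Lempert, Ellipsoids in pseudoconvex domains, preprint.
\bibitem[NS63]{NS63} D. J. Newman, H. S. Shapiro, Some theorems on \v Ceby\v sev approximation, Duke Math. J. 30 (1963), 673--681.
\bibitem[SL91]{SL91} R. Sjamaar, E. Lerman, Stratified symplectic spaces and reduction, Ann. of Math. 134 (1991), 375--422.
\end{thebibliography}
\end{document}
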